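\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\M}{\overline{M}}
\newcommand{\MX}{\M^{\,G}}
\newcommand{\HH}{\mathrm{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Trig}{\operatorname{Trig}}
\newcommand{\gitq}{/\!\!/}

\begin{document}

\title{Stability of genus five canonical curves via the discriminant}
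\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fedorchuk and Smyth's classification of semi-stable nets of quadrics in $\PP^4$. In place of an enumeration of destabilizing one-parameter subgroups, it uses two inequalities, one bounding the rank of a quadric in the net and one constraining the discriminant quintic at that quadric. We also include the deduction that the GIT quotient is the last non-trivial log canonical model of $\M_5$.
\end{abstract}

\maketitle

\section{Introduction}

The quadrics containing a general canonical curve of genus $5$ form a net whose base scheme is the curve. Hence there is a birational map
\[
f\colon \M_5\dashrightarrow \MX:=\GG(3,15)^{ss}\gitq\SL(5).
\]
Fedorchuk and Smyth \cite{FS} determined which curves are parameterized by $\MX$. The purpose of this paper is to give a simpler proof of their result.

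The stability of a \emph{pencil} of quadrics is decided by its discriminant \cite{AM, MM}. Discriminants of nets were studied by Wall \cite{Wall78, Wall80}, and they decide stability for nets in $\PP^3$; see \cite{HPZ}. In $\PP^4$ they do not: the net \eqref{E:triple} below is semi-stable and has unstable discriminant \cite{FS}. We will see that the discriminant becomes sufficient for the proof once it is supplemented by the rank of a single quadric.

\begin{mainresult}[Fedorchuk--Smyth]\label{MT1}
A net of quadrics in $\PP^4$ is semi-stable exactly when its base scheme $C$ is a locally planar curve of genus $5$ of one of the following two kinds.
\begin{enumerate}
\item $C$ is a reduced quadric section of a smooth quartic del Pezzo surface, and is absent from this list:
\begin{enumerate}
\item an elliptic quartic and two conics, meeting in two triple points;
\item two elliptic quartics, meeting in an $A_5$ point and a node;
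\item a curve with a $4$-fold point, two of whose branches are lines;
\item two tangent conics and an elliptic quartic, meeting in a $D_6$ point and two nodes;
\item a curve with a $D_5$ point whose two preimages are conjugate on the genus $2$ normalization;
\item a conic and a genus $2$ curve, meeting in an $A_7$ point at a Weierstrass point of the latter;
\item a degeneration of any of these.
\end{enumerate}
\item $C$ is non-reduced and has an isotrivial degeneration to one of these curves:
\begin{enumerate}
\item the balanced ribbon
\begin{equation}\label{E:ribbon}
(ac-b^2,\ ae-2bd+c^2,\ ce-d^2);
\end{equation}
\item a double twisted cubic with a residual conic, given by
\begin{equation}\label{E:cubic}
(ad-bc,\ ae-c^2+\ell^2,\ be-cd)
\end{equation}
for a general linear form $\ell$, or by the following limit of such nets:
\begin{equation}\label{E:cubic0}
(ad-b^2,\ ae-bd+c^2,\ be-d^2);
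\end{equation}
\item a double conic with a residual quartic, given by
\begin{equation}\label{E:conic}
(ad-bc,\ ae-c^2+b\ell_1+d\ell_2,\ be-cd)
\end{equation}
for general linear forms $\ell_1,\ell_2$, including the triple conic with two lines
\begin{equation}\label{E:triple}
(ad-bc,\ ae+bd-c^2,\ be-cd);
\end{equation}
\item the union of two double lines and two conics
\begin{equation}\label{E:lines}
(ad,\ ae+bd-c^2,\ be).
\end{equation}
\end{enumerate}
\end{enumerate}
\end{mainresult}

The conics, elliptic quartics and genus $2$ curves named in (1) are smooth, their specializations being covered by (1g). We prove the theorem with an exact meaning for the word \emph{general} in (2): the base scheme is not singular along any line. The net \eqref{E:cubic0} is treated in \cite[\S3]{FS} as a member of family (2b). We display it because it is not itself of the form \eqref{E:cubic}; see Remark \ref{R:limit}.

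The proof in \cite{FS} first shows, by a long case analysis of initial monomials, that twelve types of one-parameter subgroups detect all unstable nets. It then enumerates the ways in which each of them can destabilize. (Byun \cite{Byun} uses the same method in $\PP^5$.) Non-reduced curves are treated there with Segre symbols, four special quartic surfaces, and the Kempf--Morrison criterion.

None of these steps is needed here. Theorem \ref{T:destabilizing}, proved in half a page, constrains an arbitrary destabilizing subgroup. From it the six curves (1a)--(1f) follow by linear algebra, and so does the semi-stability of every net in (2). It also gives a uniform criterion for instability of a reduced curve, Theorem \ref{T:unstable}(ii). The list (2) is obtained by asking whether a multiple component spans a line, a plane, a hyperplane or $\PP^4$.

Several ingredients are borrowed. The weights in Table \ref{table} are those found in \cite{FS}, renormalized; we use only the evident fact that they destabilize. Dividing the problem according to whether the discriminant is reduced is also an idea of \cite{FS}, and our treatment of double conics and of the general member of each unstable family is close to theirs. Comparing the singularities of $C$ with those of the discriminant goes back to Wall. Theorem \ref{T:destabilizing}(1) amounts to the known description of unstable plane quintics \cite{GIT, Laza}, and the use of polynomial kernel vectors is Kronecker's. All of these are proved below in the form we need.

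For completeness we also derive the two applications given in \cite{FS}. For these we follow their argument in outline and claim no further simplification. Write $\M_5(\alpha)$ for the Proj of the section ring of $K_{\overline{\mathcal M}_5}+\alpha\delta$. An \emph{$A_5^{\{1\}}$-curve} is a genus $3$ curve joined to a smooth rational curve at an $A_5$ point.

\begin{mainresult}[Fedorchuk--Smyth]\label{MT2}
The map $f$ is a birational contraction. It contracts $\Delta_1$ and $\Delta_2$, generically fibering them over the loci of cuspidal curves and of $A_5^{\{1\}}$-curves respectively. It sends the trigonal divisor $\Trig_5$ to the point \eqref{E:triple}.
\end{mainresult}

\begin{mainresult}[Fedorchuk--Smyth]\label{MT3}
The class $f^*\O(1)$ is proportional to $33\lambda-4\delta_0-15\delta_1-21\delta_2$, and $\M_5$ has moving slope $33/4$. Moreover, $\M_5(\alpha)\simeq\MX$ for rational $\alpha\in(3/8,14/33]$, and $\M_5(3/8)$ is a point.
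\end{mainresult}

Section \ref{S:git} contains the two inequalities and the classification of unstable reduced curves. Section \ref{S:geometry} treats non-reduced curves. The main theorems are proved in Section \ref{S:proofs}. We work over $\CC$.

\section{GIT analysis}\label{S:git}

\subsection{GIT preliminaries}\label{S:prelim}
Give coordinates $a,b,c,d,e$ on $\PP^4$ rational weights $\bar a,\dots,\bar e$. The \emph{order} of a quadric is the least weight of its monomials. A basis $(Q_1,Q_2,Q_3)$ of a net $\Lambda$, with orders $u,v,w$, is \emph{destabilizing} if
\begin{equation}\label{E:HM}
5(u+v+w)>6(\bar a+\bar b+\bar c+\bar d+\bar e).
\end{equation}
Adding a constant to all the weights does not affect this condition. The least weight of a non-zero Pl\"ucker coordinate of $\Lambda$ is at least $u+v+w$. Equality holds when the lowest-weight parts of the $Q_i$ are independent, as can always be arranged. The Hilbert--Mumford criterion \cite[Theorem 2.1]{GIT} therefore says that \emph{$\Lambda$ is unstable if and only if it has a destabilizing basis for some coordinates and weights}; compare \cite{HZ}.

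Suppose instead that the weights sum to $0$, that $u+v+w=0$, and that the lowest-weight parts of the $Q_i$ are independent. These parts span an isotrivial degeneration of $\Lambda$ on which all invariants take the same values as on $\Lambda$. We call it the \emph{limit}. It is semi-stable if $\Lambda$ is.

A basis is of one of the \emph{types} in Table \ref{table} if, in some coordinates with the listed weights, its orders are at least the listed ones. Every entry satisfies \eqref{E:HM}.

\begin{table}[htb]
\caption{Some types of destabilizing bases.}\label{table}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
Type & Weights & Orders & Type & Weights & Orders\\
\hline
$U_1$ & $(0,0,0,0,1)$ & $(0,0,2)$ & $T_a$ & $(0,0,1,1,2)$ & $(0,2,3)$\\
$U_2$ & $(0,0,0,1,1)$ & $(0,1,2)$ & $T_b$ & $(0,1,2,3,3)$ & $(2,3,6)$\\
$U_3$ & $(0,0,1,1,1)$ & $(1,1,2)$ & $T_c$ & $(0,1,1,2,3)$ & $(2,3,4)$\\
$U_4$ & $(0,1,1,1,1)$ & $(1,2,2)$ & $T_d$ & $(0,1,2,2,4)$ & $(2,4,5)$\\
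$U_5$ & $(0,0,0,1,2)$ & $(0,2,2)$ & $T_e$ & $(0,2,3,4,5)$ & $(4,5,8)$\\
$U_6$ & $(0,0,1,1,2)$ & $(1,2,2)$ & $T_f$ & $(0,1,2,4,6)$ & $(2,6,8)$\\
\hline
\end{tabular}
\end{table}

\subsection{Notation and conventions}
A choice of coordinates determines
\[
O=(1:0:0:0:0),\qquad L=\{c=d=e=0\},\qquad P=\{d=e=0\}.
\]
We identify quadrics with symmetric matrices and often ignore non-zero constant factors.

Let $C$ be the base scheme of $\Lambda$. Let $Z\subset C$ be the closed set of points at which some member of $\Lambda$ is singular, that is, where $\dim T_pC\ge2$. Thus $Z$ contains every surface in $C$, and $Z$ is finite exactly when $C$ is a reduced curve. We call $\Lambda$ \emph{planar} if $\dim T_pC\le 2$ for all $p\in C$. In that case exactly one member $\varphi(p)$ is singular at each $p\in Z$, which defines a morphism
\[
\varphi\colon Z\to\PP\Lambda=\PP^2.
\]
The \emph{discriminant} is $\Delta=\det(xQ_1+yQ_2+zQ_3)$. If $\Delta=0$, we regard it as non-reduced and put $\Sing\Delta=\PP^2$.

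\begin{lemma}\label{L:basic}\hfill
\begin{enumerate}
\item A semi-stable net is planar, and $\varphi$ has finite fibers.
\item For a planar net, $\varphi(Z)$ lies in $\Sing\Delta$ and contains every curve in $\Sing \Delta$.
\item If $\Delta$ is reduced, then $C$ lies on a smooth quartic del Pezzo surface cut out by a pencil in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A net that is not planar has a basis of type $U_4$. Suppose that a member $Q_3$ is singular along an irreducible curve in $C$. If that curve is a line, we get type $U_3$. If it spans a plane, then a pencil in $\Lambda$ contains the plane and we get $U_2$. Otherwise $Q_3$ is a square and we get $U_1$.

(2) The derivative of $\det$ at $Q$ in the direction $Q'$ is $\operatorname{tr}(\adj(Q)Q')$. It is $0$ if $\rank Q\le3$, and is $Q'(p)$ if $Q$ has rank $4$ and vertex $p$. So $Q\in\Sing\Delta$ if and only if $\rank Q\le 3$, or $Q$ has rank $4$ and lies in $\varphi(Z)$.

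It remains to treat a general point $Q(0)$ of a curve $Q(t)$ of members of rank at most $3$. Each $p\in\ker Q(0)$ extends to a family $p(t)\in\ker Q(t)$. Differentiating $Q(t)p(t)=0$ and pairing with $p$ shows that $Q'(0)$ vanishes at $p$. So two generators of $\Lambda$ vanish on the linear space $\Sing Q(0)$. This space has positive dimension, so the third generator has a zero on it. Hence $Q(0)\in\varphi(Z)$.

(3) Take a pencil transverse to $\Delta$. By the derivative formula, none of its members is singular at one of its base points.
\end{proof}

\subsection{Destabilizing subgroups}

\begin{theorem}\label{T:destabilizing}
Let $(Q_1,Q_2,Q_3)$ be a destabilizing basis of $\Lambda$, with orders $u\le v\le w$.
\begin{enumerate}
\item The discriminant satisfies one of the following conditions:
\begin{enumerate}
\item[(I)] $x^2$ divides $\Delta$;
\item[(II)] $\Delta\in\CC x^3z^2+(x,y)^4$;
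\item[(III)] $\Delta\in(x,y)^3$, and $\Delta\equiv\mu xy^4 \pmod{x^2}$ with $\mu\ne0$.
\end{enumerate}
\item If $\Lambda$ is planar and $Z$ contains no line, then $\rank Q_3\le3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\bar a\le\dots\le\bar e$ and that the weights sum to $0$. Then $u+v+w>0$.

(1) A term in the expansion of a determinant uses each row and each column once. So every monomial $x^iy^jz^k$ of $\Delta$ satisfies $iu+jv+kw\le0$. Since
\[
iu+jv+kw=\tfrac53(u+v+w)+(\tfrac53-i)(v-u)+(k-\tfrac53)(w-v),
\]
no convex combination of the exponent pairs $(i,k)$ of $\Delta$ has $i\le\frac53\le k$.

Suppose that (I) fails, and let $m$ be any exponent pair with $i\le1$. No pair $m'$ has $k\ge3$, as $\frac13m+\frac23m'$ shows. No pair has $k=2$ and $i\le1$. So (II) holds unless $m'=(2,2)$ occurs. If it does, then $\frac13m+\frac23m'$ shows that $m$ has $k=0$, and $\frac16m+\frac56m'$ shows that $m\ne(0,0)$. This is (III).

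(2) Suppose that $\rank Q_3\ge4$. Then $Q_3$ lies neither in $(c,d,e)^2$ nor in $(e,d^2)$, so
\[
v\le w\le\bar b+\bar e,\qquad w\le\bar c+\bar d.
\]
If $u\le2\bar a$, then $u+v+w\le\bar a\le0$, which is false. So $u>2\bar a$, and $O\in C$. The differentials of the net at $O$ span at least two dimensions, so
\[
u\le\bar a+\bar d,\qquad v\le\bar a+\bar e.
\]
If $u\le2\bar b$, then
\[
5(u+v+w)\le(\bar a+\bar d)+4(2\bar b)+5(\bar a+\bar e)+5(\bar c+\bar d)=2\bar b-\bar c-\bar e\le0.
\]
So $u>2\bar b$, and $L\subset C$. At a general point of $L$ the three differentials are independent. Hence they do not all lie in $\langle d,e\rangle$, and those of $Q_2,Q_3$ are not both multiples of $e$. This gives $u\le\bar b+\bar c$ and $v\le\bar b+\bar d$. Now
\[
5u\le2(\bar a+\bar d)+3(\bar b+\bar c),\quad 5v\le4(\bar a+\bar e)+(\bar b+\bar d),\quad 5w\le2(\bar b+\bar e)+3(\bar c+\bar d).
\]
The right-hand sides add up to $0$, a contradiction.
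\end{proof}

\subsection{Classification of unstable points}

\begin{theorem}\label{T:unstable}
Suppose that $C$ is a reduced quadric section of a smooth quartic del Pezzo surface. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Lambda$ is unstable;
\item $\Lambda$ has a basis that satisfies \textup{(II)} or \textup{(III)} and has $\rank Q_3\le3$;
\item $\Lambda$ has a basis of one of the types $T_a,\dots,T_f$;
\item $C$ is one of the curves \textup{(1a)--(1g)} of Main Theorem \ref{MT1}.
\end{enumerate}
\end{theorem}

Here $\Lambda$ is planar and $Z$ is finite, so $\Delta$ is reduced by Lemma \ref{L:basic}(2). Hence (i)$\Rightarrow$(ii) by Theorem \ref{T:destabilizing}. The next two lemmas, under the same hypothesis, give the remaining implications.

\begin{lemma}\label{L:forms}
Condition \textup{(ii)} implies \textup{(iii)}.
\end{lemma}

\begin{proof}
The set $C\cap\Sing Q_3$ is finite, so $Q_3$ has rank $2$ or $3$. If it has rank $3$, the coefficient of $z^3$ in $\Delta$ is the determinant of $xQ_1+yQ_2$ on the line $\Sing Q_3$. This coefficient vanishes, so:
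\begin{equation}\label{E:square}
\text{if $\rank Q_3=3$, then $\Lambda|_{\Sing Q_3}$ is spanned by one square.}
\end{equation}

\emph{Condition \textup{(II)}, rank $2$.} Let $P=\Sing Q_3$. The coefficient of $z^2$ in $\Delta$ is $\det(xQ_1+yQ_2)|_P$, and it is a multiple of $x^3$. So $Q_2|_P$ is singular. It is non-zero because $C\cap P$ is finite. If $Q_2|_P=bc$, the coefficients of $xy^2$ and $x^2y$ show that $Q_1$ lacks $a^2$ and one of $ab,ac$, say $ab$. If $Q_2|_P=c^2$, the coefficient of $x^2y$ shows that $Q_1|_L$ is a square, say a multiple of $b^2$. Either way the basis has type $T_b$.

\smallskip
\emph{Condition \textup{(II)}, rank $3$.} Let $L=\Sing Q_3$. By \eqref{E:square}, we may change the basis of $\langle Q_1,Q_2\rangle$ so that $Q_1|_L=b^2$ and $Q_2|_L=0$. By planarity at $O$, we may take the coefficients of $a$ in $Q_1,Q_2$ to be $d,e$. Expanding the determinant shows that the coefficient of $z^2$ in $\Delta$ is
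\[
x\cdot Q_3^\vee(xd+ye),
\]
where $Q_3^\vee$ is the dual of the ternary form $Q_3(c,d,e)$. This coefficient is still a cube or zero. So $e$ is orthogonal to $d$ and $e$ under $Q_3^\vee$, which says that $Q_3$ lacks $c^2$ and $cd$. The basis has type $T_e$.

\smallskip
\emph{Condition \textup{(III)}.} All the quadrics $yQ_2+zQ_3$ are singular. The general one has rank $4$, since $\partial_x\Delta(0,y,z)\neq0$. Therefore
\[
\adj(yQ_2+zQ_3)=g\,\xi\xi^{T},
\]
where $\xi(y,z)$ is a nowhere vanishing kernel vector of some degree $k$, and $g(y,z)$ has degree $4-2k$. Since $\rank Q_3\le3$, the form $g$ is not constant, so $k\le1$. Since $g\cdot Q_1(\xi)=\partial_x\Delta(0,y,z)=\mu y^4$, we have $g=y^{4-2k}$ and $Q_1(\xi)=y^{2k}$. We claim that in suitable coordinates
\begin{equation}\label{E:pencil}
Q_2=ae+q_2(c,d,e),\qquad Q_3=k\,be+q_3(c,d,e),\qquad \xi_b=\pm y^k,
\end{equation}
where $\xi_b$ is the $b$-coordinate of $\xi$.

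If $k=1$, choose coordinates with $\xi=(z,-y,0,0,0)$. The equation $(yQ_2+zQ_3)\xi=0$ says that $\partial_bQ_2=\partial_aQ_3=0$ and $\partial_aQ_2=\partial_bQ_3$. This last linear form is non-zero and free of $a,b$; call it $e$. In this case $Q_1|_L=b^2$.

If $k=0$, take $\xi=(0,1,0,0,0)$. Then $Q_2,Q_3$ are forms in $a,c,d,e$, and their pencil in $\PP^3$ has determinant $y^4$. Some singular point of $Q_3$ in this $\PP^3$ lies on $Q_2$. This is clear in rank $2$, and in rank $3$ it holds because $y=0$ is a multiple root. Take this point as $O$ and put $e=\partial_aQ_2$. This proves the claim.

In both cases the $(b,b)$ cofactor of $yQ_2+zQ_3$ is $g\xi_b^2=y^4$. By \eqref{E:pencil} it also equals $y^2\det(yq_2+zq_3)|_{e=0}$. So this pencil of binary forms has determinant $y^2$. We may therefore assume that $q_2|_{e=0}=cd$ and $q_3|_{e=0}=\eta d^2$ with $\eta\in\{0,1\}$. After adding forms in $c,d,e$ to $a$ and $b$, we have $Q_2=ae+cd$ and one of four cases, with $\ell\in\langle c,d,e\rangle$.
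\begin{itemize}
\item $k=0$, $Q_3=e\ell$. This is type $T_a$.
\item $k=1$, $Q_3=be$. Since $Q_1|_L=b^2$, this is type $T_d$.
\item $k=1$, $Q_3=be+d^2$. Here $Q_1|_L=b^2$, and $Q_1$ lacks $ac$ by \eqref{E:square}. This is type $T_c$.
\item $k=0$, $Q_3=e\ell+d^2$. The form $\ell$ involves $c$, since otherwise $Z\supset P\cap Q_1$. So $\Sing Q_3=L$. By \eqref{E:square} and $Q_1(\xi)\ne0$, adding a multiple of $a$ to $b$ gives $Q_1|_L=b^2$. This is type $T_f$.\qedhere
\end{itemize}
\end{proof}

The triples of a given type, in fixed coordinates, form a vector space, and the unstable locus is closed. So the following lemma gives (iii)$\Rightarrow$(iv)$\Rightarrow$(i).

\begin{lemma}\label{L:dictionary}
If $C$ is as in \textup{(1a)}, \dots, \textup{(1f)}, then $\Lambda$ has a basis of the corresponding type $T_a,\dots,T_f$. If $\Lambda$ has a basis of one of these types, then the general triple of that type defines a curve of the corresponding kind.
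\end{lemma}

\begin{proof}
For the first assertion, fix a smooth quartic del Pezzo surface $S\supset C$; we will choose $Q_1,Q_2$ in its pencil. For the second, note that adding multiples of $Q_3$ to $Q_1,Q_2$ preserves the type and produces a general pencil in $\Lambda$. So for the general triple, $S=Q_1\cap Q_2$ is smooth and the curve is reduced.

\smallskip
\emph{Types $T_a,T_b,T_d$.} An elliptic quartic on $S$ is a hyperplane section, and hence so is its residual curve in $C$. So we may take $Q_3$ to be a product of two linear forms.

In (1a) and (1d), let the two conics form the section $e=0$, and let $L$ be the intersection of their planes. The union of these planes is the restriction of a quadric $Q_2\supset S$, so $Q_2\in(e)+(c,d)^2$. Write $Q_3=e\ell$. In (1a), $\ell$ vanishes at two points of $L$, which gives $T_a$. In (1d), $L$ is tangent to $Q_1$ at the $D_6$ point $O$ and $\ell(O)=0$, which gives $T_d$. Conversely, for the general triple of type $T_a$ (resp.\ $T_d$), the section $e=0$ consists of two smooth conics meeting at the two points $L\cap Q_1$ (resp.\ tangent at $O$). The section $\ell=0$ is a general one through these two points (resp.\ through $O$), so we obtain (1a) (resp.\ (1d)).

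In (1b), take $Q_3=de$, so that $S\cap P$ is a curvilinear scheme $3O+O'$. Choose $Q_1|_P$ smooth at $O$ with tangent line $L$, and $Q_2|_P$ singular at $O$. These conics meet with multiplicity $3$ at $O$, so $Q_2\supset L$, which gives $T_b$. Conversely, the general triple of type $T_b$ has $S\cap P=3O+O'$, and $Q_3$ is a general pair of hyperplanes through $P$.

\smallskip
\emph{Types $T_c,T_e$.} Let $O$ be the singular point and $P$ the tangent plane to $S$ at $O$. We may write
\[
Q_1\equiv ad,\quad Q_2\equiv ae \pmod{(b,c,d,e)^2},\qquad Q_3=d\,\ell(b,c)+e\,\ell'(b,c)+q(d,e).
\]
Here $Q_3$ is the member singular at $O$; it has no terms in $b,c$ alone because $O$ has multiplicity at least $3$. Put $a=1$. Then $b,c$ are local coordinates on $S$, and $d,e$ vanish to order at least $2$, with quadratic parts $d_2=-Q_1|_P$ and $e_2=-Q_2|_P$. The cubic part of the local equation of $C$ is $d_2\ell+e_2\ell'$.

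In (1c) both lines lie in $P$. So $d_2,e_2$ are proportional, and we may assume $e_2=0\neq d_2$. The cubic part vanishes, so $\ell=0$, which gives $T_c$. Conversely, the general triple of type $T_c$ has $e_2=\ell=0$. Its curve has a $4$-fold point at $O$ and contains the two lines $S\cap P$.

In (1e), take the tangent cone to be $bc^2$. Let $p_1,p_2$ be the points of the normalization on the cuspidal and the smooth branch. The orders of $(b,c)$ are $(2,3)$ at $p_1$ and $(\ge2,1)$ at $p_2$. Removing $4p_1+2p_2$ from the pencil $\langle d,e\rangle$ leaves a pencil of degree $2$, which must be the base-point-free $g^1_2$. A member of it passes through $p_1$ (resp.\ $p_2$) exactly when its quadratic part lacks $b^2$ (resp.\ $c^2$). Thus $p_1,p_2$ are conjugate if and only if we can choose $e$ with $e_2\in\CC bc$. In that case $d_2$ is prime to $bc$. Now $d_2\ell+e_2\ell'=bc^2$ forces $\ell=0$ and $\ell'\in\CC c$, which gives $T_e$.

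Conversely, for the general triple of type $T_e$ we may take $e_2=bc$. Give $b,c$ the weights $2,3$. Then $d,e$ have initial terms $b^2,bc$, and the equation of the curve begins with $bc^2+\mu b^4$, where $\mu\ne0$. So $O$ is a $D_5$ point. The system $\langle ce,d^2,de,e^2\rangle$ on $S$ has no base point other than $O$. It is not composed with a pencil, since $c/e$ and $d/e$ have the algebraically independent initial terms $1/b$ and $b/c$. By Bertini's theorems, the curve is irreducible and smooth away from $O$. Its normalization has genus $2$, and $p_1,p_2$ are conjugate by the criterion above.

\smallskip
\emph{Type $T_f$.} In (1f), write $C=F+R$ with $F$ the conic and $R|_F=4O$. Let $F'=-K_S-F$. The systems $|F|,|F'|$ are base-point-free pencils of conics with $F\cdot F'=2$. We have $R\sim F+2F'$, and $|F'|$ cuts out the $g^1_2$ on $R$. Choose bases $\kappa,\kappa'$ of $\HH^0(F)$ and $\sigma,\sigma'$ of $\HH^0(F')$, with $\kappa$ and $\sigma$ vanishing at $O$. As $R$ is tangent to $F$, the point $O$ is a Weierstrass point of $R$ if and only if $\sigma$ cuts out $2O$ on $F$. In that case $\kappa'\sigma^2$ cuts out $4O$ on $F$. Since $\HH^0(2F')=\Sym^2\HH^0(F')$, the equation of $R$ is
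\begin{equation}\label{E:R}
\kappa'\sigma^2+\kappa\,q(\sigma,\sigma')=0
\end{equation}
for a quadratic form $q$. Put $(a,c,d,e)=(\kappa'\sigma',\kappa'\sigma,\kappa\sigma',\kappa\sigma)$, and choose $b$ vanishing at $O$. Then $Q_2=ae-cd$ contains $S$, and $Q_3=ce+q(e,d)$ cuts out $C$. Also $S\cap L=\{\kappa=\sigma=0\}=2O$, so $Q_1|_L=b^2$. This gives $T_f$.

Conversely, for the general triple of type $T_f$ we may take $Q_2=ae-cd$. The two rulings of $Q_2$ provide $\kappa,\kappa',\sigma,\sigma'$ as above. The curve is the union of the smooth conic $F=S\cap P$ and a general curve $R$ of the form \eqref{E:R}. The only base point of that system is $O$, where $R$ is smooth. So $R$ is smooth. It is connected because it is ample, and has genus $2$ by adjunction. Finally, $R|_F=4O$ and $\sigma$ cuts out $2O$ on $F$, so we obtain (1f).
\end{proof}

\section{Geometry of semi-stable curves}\label{S:geometry}

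\subsection{Main results}
We now turn to nets with non-reduced discriminant.

\begin{theorem}\label{T:semistable}
Every net listed in Main Theorem \ref{MT1}(2) is semi-stable and has $\Delta\ne0$.
\end{theorem}

\begin{theorem}\label{T:nonreduced}
A semi-stable net with non-reduced discriminant degenerates isotrivially to a net listed in Main Theorem \ref{MT1}(2).
\end{theorem}

\subsection{The cubic scroll}\label{S:scroll}
The net $(ad-bc,\ ae-c^2,\ be-cd)$ defines the smooth cubic scroll $X$, which is parameterized by
\[
(a:b:c:d:e)=(s^2:rs:st:rt:t^2).
\]
Let $\Pi$ be the pencil $(ad-bc,\ be-cd)$. Its members $d(ta-sc)-b(tc-se)$ all have rank $4$, and their vertices sweep out the conic $K=\{b=d=ae-c^2=0\}$. Its base scheme is $X\cup\{b=d=0\}$, which is therefore smooth away from $K$. The substitutions $(b,d)\mapsto(b+\mu a+\nu c,\ d+\mu c+\nu e)$ preserve $X$. They carry $\Pi$ to every pencil in the net of $X$ that does not contain $ae-c^2$.

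The nets \eqref{E:cubic} and \eqref{E:conic} contain $\Pi$, and they are planar. Indeed, at a point of $C\cap K$ some member of $\Pi$ has a non-zero differential in $\langle b,d\rangle$, while the differential of the middle generator is not in $\langle b,d\rangle$.

The net \eqref{E:cubic} cuts out twice the section $\ell=0$ on $X$, and a reduced conic on the plane $b=d=0$. So $Z$ contains no line exactly when that section is a twisted cubic.

The net \eqref{E:conic} cuts out $K$ on the plane. Unless $X\subset C$, it cuts out a divisor $K+R$ on $X$, where the quartic $R$ has degree $1$ on the rulings. Any multiple component of $R$ is thus a ruling. So if $Z$ contains no line, then $K$ is the only curve in $Z$. This open condition holds for \eqref{E:triple}, where $R$ is $K$ plus two distinct rulings.

\begin{proof}[Proof of Theorem \ref{T:semistable}]
The nets \eqref{E:ribbon}, \eqref{E:cubic0} and \eqref{E:lines} all have $\Delta=y(xz-y^2)^2$. This quintic has no multiple line and no $4$-fold point. At each of its two triple points, the tangent cone is the only line in $\Delta$ times the square of a different line. So none of (I)--(III) holds in any basis, and these nets are semi-stable by Theorem \ref{T:destabilizing}(1).

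Now consider \eqref{E:cubic} or \eqref{E:conic}, with no line in $Z$. Then $\dim Z=1$, so $\Delta\ne0$ by Lemma \ref{L:basic}(2). Let $\pi$ be the equation of the line $\Pi\subset\PP\Lambda$; it divides $\Delta$. For \eqref{E:cubic}, the restriction of $\Lambda$ to $\ell=0$ is the net of a twisted cubic. So $\varphi$ maps that cubic onto a smooth conic $q=0$, and $\Delta=\pi q^2$. For \eqref{E:conic}, the only multiple component of $\Delta$ is $\varphi(K)=\Pi$; write $\Delta=\pi^2G$.

Suppose there is a destabilizing basis. By Theorem \ref{T:destabilizing}(2), $Q_3\notin\Pi$. This rules out (I). So $\Delta$ has multiplicity at least $3$ at $Q_3$, and $x^2$ divides its cubic part there. For \eqref{E:cubic} this is impossible, as $q^2$ has no triple point. For \eqref{E:conic} the cubic $G$ equals its own tangent cone at $Q_3$, so $x^2$ divides $G$. This is (I) again, a contradiction.
\end{proof}

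\subsection{Non-reduced discriminants}

\begin{proof}[Proof of Theorem \ref{T:nonreduced}]
By Lemma \ref{L:basic}(1), $\Lambda$ is planar and $\varphi$ is finite. Every limit of $\Lambda$ in the sense of \S\ref{S:prelim} is also planar, so its members have no common vertex. The set $\Sing\Delta$ contains a line or a smooth conic $\Gamma$. By Lemma \ref{L:basic}(2), $\Gamma=\varphi(D)$ for some irreducible curve $D\subset Z$.

\smallskip
\emph{Case 1: $Z$ contains a line $L$.} Taking differentials at $(s:t:0:0:0)$ gives a map $J(s,t)\colon\Lambda\to\langle c,d,e\rangle$. It is linear in $(s,t)$ and has constant rank $2$. Its adjugate is the product of a kernel vector, which represents $\varphi|_L$, and a cokernel vector. Their degrees are $k$ and $2-k$, with $k\ge1$ because $\varphi$ is finite.

If $k=1$, write the kernel vector as $sQ_3-tQ_2$. Comparing coefficients gives $Q_2\equiv ae$ and $Q_3\equiv be$ modulo $(c,d,e)^2$, for a suitable choice of $e$. This is type $U_6$, which is excluded.

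So $k=2$ and the cokernel vector is constant. We may assume that $J$ takes values in $\langle d,e\rangle$. Reduction modulo $(c,d,e)^2$ then embeds $\Lambda$ as a hyperplane in $\langle a,b\rangle\otimes\langle d,e\rangle$. By planarity, this hyperplane contains no subspace $\ell\otimes\langle d,e\rangle$ with $\ell\neq0$. So in suitable coordinates it is spanned by the forms $(sa+tb)(sd+te)$. The coefficient of $c^2$ in the corresponding member of $\Lambda$ is a quadratic form in $(s,t)$, and we may assume that it vanishes at $(0:1)$. For the weights $(-3,-2,0,2,3)$, the limit of $\Lambda$ is $(ad,\ ae+bd+nc^2,\ be)$. It has no common vertex, so $n\ne0$. This is \eqref{E:lines}.

\smallskip
From now on $Z$ contains no line. In particular, $C$ contains no plane, quadric surface or cubic scroll.

\smallskip
\emph{Case 2: $D$ spans a plane.} Then $D$ is a smooth conic, say $K$. The members of $\Lambda$ containing the plane $b=d=0$ form a pencil. Write its generators as $b\ell_{i1}+d\ell_{i2}$ modulo $(b,d)^2$, where $\ell_{ij}\in\langle a,c,e\rangle$. The members outside this pencil are smooth along $K$, so $\det(\ell_{ij})$ vanishes on $K$.

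If this determinant is identically zero, then constant row or column operations produce a zero row or a zero column. A zero row contradicts the finiteness of $\varphi$. A zero column puts the pencil in an ideal $(b,d^2)$, which is type $U_5$ after renaming coordinates.

So the determinant is $ae-c^2$. The four entries thus span $\langle a,c,e\rangle$ and satisfy one non-degenerate relation, so the matrix can be made symmetric. After a change of $a,c,e$, the pencil is $\Pi$ modulo $(b,d)^2$. Now add forms $a',c',e'\in\langle b,d\rangle$ to $a,c,e$. This changes the two generators by $(da'-bc',\ be'-dc')$. That is an injective linear map between spaces of dimension $6$, so we can remove all terms in $(b,d)^2$. Then $\Lambda$ has the form \eqref{E:conic}.

\smallskip
\emph{Case 3: $D$ spans a hyperplane, say $c=0$.} Suppose that a member $Q_3$ is divisible by $c$. It is smooth at a general point of $D$, because $\varphi$ is finite. So the quartic curve $Q_1=Q_2=c=0$ is singular along $D$, which is impossible as $\deg D\ge3$. Hence $D$ lies on three independent quadrics in $\PP^3$. It is therefore a twisted cubic, say $(a,b,d,e)=(1,t,t^2,t^3)$, and
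\[
\Lambda=(ad-b^2+cm_0+n_0c^2,\ \ ae-bd+cm_1+n_1c^2,\ \ be-d^2+cm_2+n_2c^2)
\]
with $m_i\in\langle a,b,d,e\rangle$ and $n_i\in\CC$. The only member that can be singular at the point $t\in D$ has coefficients $(t^2,-t,1)$. So $D\subset Z$ means that
\[
(t^2m_0-tm_1+m_2)(1,t,t^2,t^3)=0.
\]
Let $\SL(2)$ act by symmetries of $D$, fixing $c$, and put $V_j=\Sym^j\CC^2$. The condition says that $m=(m_0,m_1,m_2)$ lies in the kernel $V_3\oplus V_1$ of the multiplication $V_2\otimes V_3\to V_5$. Adding multiples of $c$ to $a,b,d,e$ removes the component in $V_3$, and $\SL(2)$ is transitive on $V_1\setminus\{0\}$. The solution $(-b,0,e)$ is not in $V_3$, since every non-trivial substitution of this kind changes $m_1$. So we may assume that $m=\epsilon(-b,0,e)$ with $\epsilon\in\{0,1\}$.

For $\epsilon=1$ and all $n_i=0$, the generators are the minors of
\[
\begin{pmatrix}a&b+c&d\\ b&d&e\end{pmatrix}.
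\]
They define a copy of $X$, with the third generator in the role of $ae-c^2$. Hence if $\epsilon=1$ and $n_2\ne0$, then \S\ref{S:scroll} lets us move the pencil of members without a $c^2$ term to $\Pi$. This puts $\Lambda$ in the form \eqref{E:cubic}.

Otherwise we may assume $n_2=0$; when $\epsilon=0$, we arrange this by moving a root of $n_0t^2-n_1t+n_2$ to $0$. For the weights $(-3,-1,0,1,3)$, the limit is $(ad-b^2,\ ae-bd+n_1c^2,\ be-d^2)$. It has no common vertex, so $n_1\ne0$. This is \eqref{E:cubic0}.

\smallskip
\emph{Case 4: $D$ spans $\PP^4$.} Parameterize $\Gamma$ by quadrics $Q(s,t)$ of degree $\deg\Gamma$ in $(s,t)$, and let $\rho$ be their generic rank. The linear forms vanishing on $\Sing Q(s,t)$, for general $(s:t)$, determine a subbundle $\bigoplus_{i=1}^\rho\O(-k_i)$ of the trivial bundle of linear forms on $\PP^1$. Thus
\[
Q(s,t)=\sum q_{ij}\,\ell_i\ell_j,
\]
where the linear forms $\ell_i$ have degree $k_i$ in $(s,t)$ and are independent for every $(s:t)$. The matrix $(q_{ij})$ is generically invertible, and $\deg q_{ij}=\deg\Gamma-k_i-k_j$. No hyperplane contains $D$, so every $k_i\ge1$. It follows that $\Gamma$ is a conic, every $k_i=1$, and $q=(q_{ij})$ is constant. In particular, the quadrics $Q(s,t)$ span $\Lambda$.

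If $\rho\le2$, then $q$ has a linear factor and $C$ contains a plane, which is excluded.

If $\rho=4$, the vertex of $Q(s,t)$ is given by the maximal minors of $(\ell_i)$, which are quartics in $(s,t)$. So $D$ is the rational normal curve $(1,t,\dots,t^4)$, and with $s=1$ we may take $(\ell_i)=(b-ta,\ c-tb,\ d-tc,\ e-td)$. At the point $t'\in D$, the quadric $Q(1,t)$ has the value $(t'-t)^2q(1,t',t'^2,t'^3)$, which must vanish. So $q$ is a smooth quadric containing a twisted cubic. These form one $\SL(2)$-orbit, so we may assume $q=\ell_1\ell_4-\ell_2\ell_3$. Expanding this gives $C=X$, which is also excluded.

So $\rho=3$. Let $W=\langle\ell_1,\ell_2,\ell_3\rangle$. Evaluation maps $W\otimes\CC^2$ onto the space of linear forms, because $\Lambda$ has no common vertex. Its kernel is spanned by one tensor, which has rank $2$ since the $\ell_i$ are everywhere independent. Let $W'\subset W$ be the plane on which this tensor is supported. Any basis of $W'$ takes the form $sa+tc,\ sc+te$ after a linear change of $(s,t)$. An element of $W\setminus W'$ is then $sb+td$, where $a,\dots,e$ are coordinates.

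If $q\in W'\cdot W$, then the line $a=c=e=0$ lies in $C$, and $Q(s,t)$ is singular at its point $sb+td=0$. This puts a line in $Z$. So $q\notin W'\cdot W$. Completing the square and factoring the remaining form on $W'$ gives
\[
Q(s,t)=(sa+tc)(sc+te)-(sb+td)^2.
\]
The coefficients of $s^2,st,t^2$ are the generators of \eqref{E:ribbon}.
\end{proof}

\begin{remark}\label{R:limit}
Letting $\epsilon$ and $n_2$ tend to $0$ in Case 3 exhibits \eqref{E:cubic0} as a limit of nets equivalent to \eqref{E:cubic}. Its only pencil of singular quadrics is $(ad-b^2,\ be-d^2)$. This pencil has members of rank $3$, so \eqref{E:cubic0} contains no copy of $\Pi$.
\end{remark}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Main Theorem \ref{MT1}]
Let $\Lambda$ be semi-stable. By Lemma \ref{L:basic}, it is planar and $\varphi\colon Z\to\Sing\Delta$ is finite. If $\Delta$ is reduced, then $Z$ is finite, and $C$ is a reduced curve on a smooth quartic del Pezzo surface. Theorem \ref{T:unstable} gives (1). If $\Delta$ is not reduced, then Theorem \ref{T:nonreduced} gives a degeneration to a net listed in (2), and $\Delta\ne0$ by Theorem \ref{T:semistable}. By Lemma \ref{L:basic}(2), $\dim Z=1$, so $C$ is a non-reduced curve. In both cases $C$ is a complete intersection, and so has arithmetic genus $5$.

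Conversely, a curve as in (1) is semi-stable by Theorem \ref{T:unstable}. A curve as in (2) is semi-stable by Theorem \ref{T:semistable}, because semi-stability is an open condition.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT2}]
Let $L$ be a line on a smooth quartic del Pezzo surface with hyperplane class $H$. The system $|H-L|$ is a blow-down to $\PP^2$, so $2H-2L$ is base-point-free and has $\HH^1=0$. Hence for $p\in L$ there is a smooth $R\in|2H-L|$ with $R|_L=3p$. Then $R+L$ is an $A_5^{\{1\}}$-curve.

Deformations of the singularities of a reduced locally planar curve extend to the curve, and being a complete intersection of three quadrics is an open condition. So the general $A_5^{\{1\}}$-curve, the general cuspidal curve and the general irreducible nodal curve are all complete intersections. They have only double points, of total Tjurina number at most $5$. By semicontinuity, every curve in (1a)--(1g) has a point of multiplicity at least $3$ or total Tjurina number at least $6$. So these three curves are semi-stable, by Lemma \ref{L:basic} and Main Theorem \ref{MT1}.

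The nets with $Z\ne\emptyset$ form a hypersurface. It is irreducible, being the image of the irreducible variety of triples $(p,Q,\Lambda)$ with $Q\in\Lambda$ singular at $p\in C$. Its complement is affine with finite stabilizers, and the quotient of the complement is an open subset of $\M_5$. The rest of $\MX$ is an irreducible divisor, which is dominated by $\Delta_0$. So $f^{-1}$ contracts no divisor.

The map $f$ is regular at the general point of each divisor of $\M_5$, so we may compute it there along any one smoothing. By \cite[Theorems 6.2 and 6.3]{Hassett}, a general elliptic tail arises by stable reduction of a smoothing of a cusp. Likewise, a general genus $2$ curve attached at two conjugate points arises from an $A_5$ point. For an $A_5^{\{1\}}$-curve the rational component is then contracted, leaving a general genus $2$ tail. This proves the assertions about $\Delta_1$ and $\Delta_2$.

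Finally, take general quadrics $R_1,R_2,R_3$ and consider the smooth curves
\[
(ad-bc+\tau^2R_1,\ ae-c^2+\tau^2R_2,\ be-cd+\tau^2R_3).
\]
By the two linear syzygies of $X$, their flat limit at $\tau=0$ lies on $X$ and on the cubics $cR_1-bR_2+aR_3$ and $eR_1-dR_2+cR_3$. In the coordinates of \S\ref{S:scroll}, these cubics cut out the curve $tR_1-rR_2+sR_3=0$. This is the normalization of a general plane quintic with a node at $s=t=0$, so it is a general trigonal canonical curve. It has the Hilbert polynomial of the flat limit, and so equals it. On the other hand, after substituting $(b/\tau,d/\tau)$ for $(b,d)$, the nets tend to
\[
(ad-bc,\ ae-c^2+R_2(0,b,0,d,0),\ be-cd).
\]
A linear change of $(s,t)$ and a rescaling of $r$ turn this into \eqref{E:triple}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{MT3}]
Put $A=33\lambda-4\delta_0-15\delta_1-21\delta_2$ and $B=8\lambda-\delta_0-4\delta_1-6\delta_2$. We use three known facts.
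\begin{itemize}
\item The class of $\Trig_5$ is a positive multiple of $B$ \cite[Theorem 6.62]{HM}.
\item The divisor of curves with a vanishing theta-null is irreducible, and its class is a positive multiple of $A$ \cite{Teixidor}. A smooth complete intersection lies on it exactly when its net contains a quadric of rank $3$ \cite{ACGH}.
\item The divisors $\Delta_1$ and $\Delta_2$ are covered by curves $\gamma_1$ and $\gamma_2$ on which $(\lambda,\delta_0,\delta_1,\delta_2)$ has degrees $(1,12,-1,0)$ and $(3,30,0,-1)$; see \cite{HM} and \cite[\S4.4]{handbook}.
\end{itemize}

The nets containing a quadric of rank at most $3$ form an irreducible invariant hypersurface. It descends to a divisor $\mathcal D\subset\MX$ proportional to $\O(1)$. The point \eqref{E:triple} is not on $\mathcal D$. Indeed, members of $\Pi$ have rank $4$, and completing the square in $a,c,e$ in $x(ad-bc)+(ae+bd-c^2)+z(be-cd)$ leaves $bd+\frac14(xb-zd)^2\ne0$. So $f^*\mathcal D$ contains neither $\Trig_5$ nor $\Delta_0$, and
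\[
f^*\mathcal D=mA+c_1\delta_1+c_2\delta_2,\qquad m>0,\ c_1,c_2\ge0.
\]
A multiple of $f^*\mathcal D$ has no fixed component, and $A\cdot\gamma_i=0$. Hence $-c_i=f^*\mathcal D\cdot\gamma_i\ge0$, so $c_1=c_2=0$.

Let $E$ be a rational combination of $\Trig_5,\Delta_1,\Delta_2$, and let $\mu\in\QQ$. Pushing forward by the contraction $f$ shows that every effective $\QQ$-divisor of class $\mu f^*\mathcal D+E$ equals $f^*\mathcal D'+E$, with $\mathcal D'$ effective of class $\mu\mathcal D$. Modulo $\delta_1$ and $\delta_2$, we have
\[
s\lambda-\delta_0=(s-8)A+(33-4s)B.
\]
So every effective divisor of slope less than $33/4$ contains $\Trig_5$, while $A$ is movable of slope $33/4$. Finally, put $\mu=8\alpha-3$ and $\nu=14-33\alpha$. Then
\[
K_{\overline{\mathcal M}_5}+\alpha\delta=13\lambda-(2-\alpha)\delta=\mu A+\nu B+(11\mu+3\nu)\delta_1+(17\mu+5\nu)\delta_2.
\]
For $3/8\le\alpha\le14/33$, the terms after $\mu A$ are effective and contracted by $f$, so they do not affect the Proj of the section ring. That Proj is $\MX$ if $\mu>0$, and a point if $\mu=0$.
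\end{proof}

\end{document}
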